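\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kI}{\mathcal{I}}
\newcommand{\oI}{\overline{\mathcal{I}}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\wA}{\widehat{A}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{Linear non-autonomous Cauchy problems:\\
a short proof of the Neidhardt--Zagrebnov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neidhardt and Zagrebnov proved that a linear evolution equation of hyperbolic
type with measurable coefficients has a unique propagator, provided that Kato's
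stability and invariance conditions and one of three conditions on the dual
spaces hold. We give a direct proof of this theorem. The propagator is the limit
of an explicit sequence, and one identity for the approximation error handles
all three cases. No renorming, no generation theorem and no representation
theorem for evolution semigroups is needed. The proof works in $L^p$ for every
$1\le p<\infty$ and gives convergence uniformly in both time variables.
\end{abstract}

\noindent
{\bf AMS subject classification:} Primary 35L90; Secondary 34G10, 47D06

\section{Introduction and setting of the problem}

This note concerns the Cauchy problem
\begin{equation}\label{cp}
u'(t)+A(t)u(t)=0,\qquad u(s)=x,\qquad t,s\in\kI=(a,b),
\end{equation}
on a bounded interval, in a separable Banach space $X$. Until Section 4.2 we
consider the \emph{forward} problem, $s\le t$. Each $A(t)$ is an
\emph{anti-generator}, which means that $-A(t)$ generates a $C_0$-semigroup.
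These semigroups need not be holomorphic, and they depend on $t$ only
measurably.

There are two traditional ways to obtain a propagator $U(t,s)$ for \eqref{cp}.
The first is to approximate $A(t)$ by simpler operators. Kato \cite{Ka1,Ka2}
used step functions. He assumed that the family is stable both in $X$ and in an
invariant subspace $Y$, and that $t\mapsto A(t)\in\kB(Y,X)$ is norm continuous.
Ishii \cite{Is1} reproved Kato's existence theorem with the Yosida
approximation. Weaker kinds of time dependence were treated, under various
further hypotheses, in \cite{Is2,Ko,Ta,Ya}.

The second way is to study the single operator $\wK=d/dt+A(\cdot)$ in
$L^p(\kI,X)$, either as an operator sum \cite{DG,DI} or through evolution
semigroups \cite{Ev,Ho,N1}. The main result of Neidhardt and Zagrebnov,
\cite[Theorem 4.6]{NZ}, is of this kind. It says that Kato's conditions, with
norm continuity replaced by boundedness, imply unique solvability as soon as one
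of the conditions $(A_1)$--$(A_3)$ of Section 2.2 holds. Their proof has the
following stages. Stability and invariance are lifted to $L^p(\kI,X)$ and
$L^p(\kI,Y)$ by two lemmas from \cite{N3}, and both spaces are renormed.
Estimates for a sum of adjoints yield a range condition. A theorem of Kato and
Da Prato--Grisvard then shows that the closure of $\wK$ is an anti-generator. An
estimate from \cite{N2} shows that its domain consists of continuous functions.
Finally, the representation theorem of \cite{N1} supplies the propagator.

We prove the same theorem by constructing the propagator first. Let $A_n=AJ_n$,
$J_n=n(n+A)^{-1}$, be the Yosida approximation and let $U_n$ be its propagator.
The argument consists of three observations.
\begin{enumerate}
\item The series for $U_n$ consists of time-ordered products of resolvents, so
stability bounds it term by term, in $X$ and in $Y$.
\item If $u_n'+A_nu_n=f$ in $Y$ and $u_n(a)=0$, then
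\[
\wK u_n-f=\tfrac1nA(f-u_n')=A(I-J_n)u_n=(I-J_n)Au_n .
\]
The three expressions on the right tend weakly to zero under $(A_1)$, $(A_2)$
and $(A_3)$, respectively. Hence $\wK$ has dense range, and this makes the
solutions $u_n$ converge for every right-hand side $f$.
\item For $y\in Y$ the function $y-U_n(\cdot,s)y$ solves such an inhomogeneous
problem. Hence $U_n$ itself converges.
\end{enumerate}
Besides elementary facts on semigroups and Bochner integrals, we quote only the
description of the dual of $L^p(\kI,X)$, which is also used in \cite{NZ}.

Several ingredients are known. Uniform bounds for the Yosida propagators of a
stable family are classical, cf.\ \cite{DI,Is1}, and range conditions were
derived from hypotheses of Kato type by Da Prato and Iannelli \cite{DI}. The
second observation is a direct form of the duality argument in \cite[Section 3
and proof of Theorem 4.6]{NZ}, which goes back to \cite{N3}. In particular, the
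use of adjoint resolvents under $(A_2)$ and $(A_3)$ comes from there. Closest to
our passage from dense range to convergence is the proof of Theorem 2.4 of
Schlegelmilch and Schnaubelt \cite{SS}, which contains the estimate
\eqref{green} below. That theorem \emph{assumes} the range condition and strong
continuity of the resolvents. Its proof uses time-dependent norms, Kato's
existence theorem, the Trotter--Kato theorem and the representation theorem. The
contribution of this note is to show that the three observations are already a
complete proof in the measurable case, without any of those tools.

Section 2 fixes the definitions. Section 3 contains the two lemmas, and Section
4 the theorem, together with its backward and bidirectional versions. Section 5
is not needed for the proof. It shows by an example that the density lemma fails
if $(A_1)$--$(A_3)$ are all dropped.

\section{Evolution generators}

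\subsection{Propagators and solutions}

We use the notions of \cite{NZ}. Let $1\le p<\infty$. For a Banach space $E$ we
write $H^{1,p}(\kI,E)$ for the space of primitives of functions in $L^p(\kI,E)$,
and $H^{1,p}_a(\kI,E)$ for the subspace of those which vanish at $a$.

A \emph{forward propagator} is a bounded, strongly continuous family
$U(t,s)\in\kB(X)$, $a<s\le t<b$, with $U(t,t)=I$ and $U(t,r)U(r,s)=U(t,s)$ for
$s\le r\le t$. It defines a semigroup in $L^p(\kI,X)$ by
\begin{equation}\label{sg}
(e^{-\sigma K}f)(t)=U(t,t-\sigma)\chi_\kI(t-\sigma)f(t-\sigma),\qquad\sigma\ge0 .
\end{equation}
Strong continuity follows by dominated convergence for $f\in C_c(\kI,X)$, and
then by density. Applying \eqref{sg} to constant functions shows that the
anti-generator $K$ determines $U$. The semigroup vanishes for $\sigma\ge b-a$,
so $K$ has the bounded inverse $\int_0^{b-a}e^{-\sigma K}d\sigma$. By Fubini's
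theorem,
\begin{equation}\label{inv}
(K^{-1}f)(t)=\int_a^tU(t,r)f(r)\,dr .
\end{equation}

A family $\{A(t)\}_{t\in\kI}$ is \emph{measurable} if, for some $z\in\bC$, the
resolvent $(A(t)-z)^{-1}$ exists for a.e.\ $t$ and is strongly measurable in
$t$. We write $(Au)(t)=A(t)u(t)$. The domain of $A$ consists of all
$u\in L^p(\kI,X)$ for which this is defined a.e.\ and belongs to $L^p(\kI,X)$.
We set
\[
\wK u=u'+Au,\qquad\dom(\wK)=H^{1,p}_a(\kI,X)\cap\dom(A).
\]

\begin{defi}\label{evop}
An operator $L$ in $L^p(\kI,X)$ is an \emph{evolution operator} if
\begin{enumerate}
\item[(a)] $\dom(L)\subseteq C(\oI,X)$;
\item[(b)] $\phi u\in\dom(L)$ and $L(\phi u)=\phi Lu+\phi'u$ for all
$u\in\dom(L)$ and all scalar Lipschitz functions $\phi$;
\item[(c)] $\{u(t):u\in\dom(L)\}$ is dense in $X$ for each $t\in\kI$.
\end{enumerate}
A \emph{forward generator} is an anti-generator with these three properties.
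\end{defi}

\begin{defi}
The forward equation \eqref{cp} is \emph{well-posed} for the exponent $p$ if
$\wK$ is an evolution operator. A \emph{solution} is a forward propagator whose
operator $K$ in \eqref{sg} is a forward generator extending $\wK$. It is
\emph{unique} if no other forward generator extends $\wK$.
\end{defi}

\subsection{The Kato condition}

A family of anti-generators is \emph{forward stable} if there are $M\ge1$ and
$\beta\ge0$ such that, for every $k\ge1$ and all $\sigma_1,\dots,\sigma_k\ge0$,
\begin{equation}\label{stab}
\|e^{-\sigma_1A(t_1)}\cdots e^{-\sigma_kA(t_k)}\|\le
Me^{\beta(\sigma_1+\dots+\sigma_k)}
\end{equation}
for Lebesgue almost all $(t_1,\dots,t_k)\in\kI^k$ with $t_k\le\dots\le t_1$.

\begin{defi}\label{kato}
Let $Y$ be a separable Banach space, densely and continuously embedded in $X$. A
measurable family $\{A(t)\}_{t\in\kI}$ of anti-generators in $X$ satisfies the
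\emph{forward Kato condition} if
\begin{enumerate}
\item[(i)] it is forward stable in $X$;
\item[(ii)] for a.e.\ $t$ the semigroup $e^{-\sigma A(t)}$ restricts to a
$C_0$-semigroup $e^{-\sigma\wA(t)}$ in $Y$, and the family $\{\wA(t)\}$ is
measurable and forward stable in $Y$;
\item[(iii)] $Y\subseteq\dom(A(t))$ for a.e.\ $t$, and $\|A(t)\|_{\kB(Y,X)}$ is
essentially bounded.
\end{enumerate}
\end{defi}

This is \cite[Definition 4.5]{NZ}. We do not require measurability in the norm
of $\kB(Y,X)$. The three alternative conditions on the dual spaces are:
\begin{enumerate}
\item[$(A_1)$] $Y^*$ has the Radon--Nikodym property;
\item[$(A_2)$] $\wA(t)^*$ is densely defined in $Y^*$ for a.e.\ $t$;
\item[$(A_3)$] $A(t)^*$ is densely defined in $X^*$ for a.e.\ $t$.
\end{enumerate}

We shall use the following two standard facts. Let $E$ be a separable Banach
space, $1<p<\infty$ and $1/p+1/q=1$. Every bounded functional on $L^p(\kI,E)$
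has the form
\begin{equation}\label{dual}
v\mapsto\int_\kI\langle v(t),g(t)\rangle\,dt,
\end{equation}
where $g:\kI\to E^*$ is weak$^*$ measurable and $\|g(\cdot)\|\in L^q(\kI)$, see
\cite[Section 1.5]{CM}. If $E^*$ has the Radon--Nikodym property, then
$L^p(\kI,E)^*$ is the Bochner space $L^q(\kI,E^*)$, see
\cite[Theorem IV.1.1]{DU}.

\section{Yosida approximations}

In this section we assume the forward Kato condition, with constants $M,\beta$
chosen to serve for both spaces. The letter $E$ stands for $X$ or $Y$, and
$A_E(t)$ for $A(t)$ or $\wA(t)$ accordingly.

\subsection{Approximating propagators}

For integers $n>2\beta$ and a.e.\ $t$ put
\[
J_n(t)=n\int_0^\infty e^{-n\sigma}e^{-\sigma A(t)}\,d\sigma,\qquad
A_n(t)=n(I-J_n(t))=A(t)J_n(t).
\]
All operator integrals are taken in the strong sense. On $E$ we have
$J_n(t)=n(n+A_E(t))^{-1}$, and this is strongly measurable in $t$.\footnote{If
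$R(t)=(A_E(t)-z)^{-1}$ is strongly measurable, write $J_n=nRT^{-1}$ with
$T=I+(n+z)R=(n+A_E)R$. Let $(x_j)$ be dense in $E$. Then $T(t)^{-1}x$ is the
limit of the measurable functions $x_{j(m,t)}$, where $j(m,t)$ is the least $j$
with $\|T(t)x_j-x\|<1/m$.}
It suffices to test \eqref{stab} for rational $\sigma_j$, so its exceptional
null set can be chosen independent of the $\sigma_j$. Integrating \eqref{stab}
gives
\begin{equation}\label{res}
\|J_n(t_1)\cdots J_n(t_k)\|_{\kB(E)}\le M\Big(\frac n{n-\beta}\Big)^k
\qquad\text{for a.e. }t_k\le\dots\le t_1 .
\end{equation}
In particular $\|J_n(t)\|_{\kB(E)}\le2M$, and $J_n(t)\to I$ strongly, for a.e.\
$t$. By dominated convergence,
\begin{equation}\label{cons}
A_nu=J_nAu\to Au\quad\text{in }L^1(\kI,X),\qquad u\in\dom(A).
\end{equation}
Also, $A(t)y=\lim_nA_n(t)y$ is measurable for $y\in Y$. So by Definition
\ref{kato}(iii), $A$ maps $L^p(\kI,Y)$ boundedly into $L^p(\kI,X)$, and
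$H^{1,p}_a(\kI,Y)\subseteq\dom(\wK)$.

\begin{lem}\label{bound}
For $a\le s\le t\le b$ let
\begin{equation}\label{series}
U_n(t,s)=e^{-n(t-s)}\Big(I+\sum_{k\ge1}n^k
\int_{s<t_k<\dots<t_1<t}J_n(t_1)\cdots J_n(t_k)\,dt_1\cdots dt_k\Big).
\end{equation}
Then $U_n$ is a forward propagator in $E$, with
$\|U_n(t,s)\|_{\kB(E)}\le C:=Me^{2\beta(b-a)}$. For $x\in E$ and
$f\in L^1(\kI,E)$, the problem $u'+A_nu=f$, $u(s)=x$, has exactly one solution
in $H^{1,1}((s,b),E)$, namely
\begin{equation}\label{var}
u(t)=U_n(t,s)x+\int_s^tU_n(t,r)f(r)\,dr .
\end{equation}
\end{lem}

\begin{proof}
For $v(t)=e^{n(t-s)}u(t)$ the problem becomes the Volterra equation
\[
v(t)=x+\int_s^te^{n(r-s)}f(r)\,dr+n\int_s^tJ_n(r)v(r)\,dr .
\]
Its kernel is bounded, so it has a unique continuous solution, given by
iteration. This is \eqref{var}. The series \eqref{series} is norm continuous in
$(t,s)$, and uniqueness gives the composition law. The $k$-th simplex has volume
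$(t-s)^k/k!$, so \eqref{res} yields
\[
\|U_n(t,s)\|_{\kB(E)}\le Me^{-n(t-s)}\exp\frac{n^2(t-s)}{n-\beta}
=M\exp\frac{n\beta(t-s)}{n-\beta}\le C.\qedhere
\]
\end{proof}

We write $G_nf$ for the solution which starts from zero at $a$. Thus
\begin{equation}\label{Gn}
(G_nf)(t)=\int_a^tU_n(t,r)f(r)\,dr,\qquad
\|G_nf\|_{C(\oI,E)}\le C\|f\|_{L^1(\kI,E)} .
\end{equation}

\subsection{The range of the evolution operator}

The next lemma is the only place where $(A_1)$--$(A_3)$ are used.

\begin{lem}\label{dense}
If one of $(A_1)$--$(A_3)$ holds, then $\wK H^{1,p}_a(\kI,Y)$ is dense in
$L^p(\kI,X)$ for every $p\in[1,\infty)$.
\end{lem}

\begin{proof}
The case $p=1$ follows from the case $p=2$, so let $p>1$. Fix
$f\in L^\infty(\kI,Y)$ and put $u_n=G_nf$. By \eqref{Gn} the sequences $u_n$ and
\[
w_n:=(I-J_n)u_n=\tfrac1n(f-u_n')
\]
are bounded in $L^\infty(\kI,Y)$. In particular $u_n\in H^{1,p}_a(\kI,Y)$, and
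\begin{equation}\label{error}
\wK u_n-f=(A-A_n)u_n=Aw_n=(I-J_n)Au_n .
\end{equation}
It suffices to show that \eqref{error} tends weakly to zero in $L^p(\kI,X)$.
Indeed, the weak and norm closures of a subspace agree, and $L^\infty(\kI,Y)$ is
dense in $L^p(\kI,X)$.

Assume $(A_1)$. For all $s<t$ we have, in the norm of $Y$,
\[
\int_s^tw_n(r)\,dr=\frac1n\Big(\int_s^tf(r)\,dr-u_n(t)+u_n(s)\Big)\to0 .
\]
So $w_n$ tends to zero when tested against $Y^*$-valued step functions. These
are dense in $L^q(\kI,Y^*)=L^p(\kI,Y)^*$. Hence the bounded sequence $w_n$ tends
weakly to zero in $L^p(\kI,Y)$, and $Aw_n$ does so in $L^p(\kI,X)$.

Under $(A_2)$ put $E=Y$ and $v_n=u_n$. Under $(A_3)$ put $E=X$ and $v_n=Au_n$.
In both cases $v_n$ is bounded in $L^\infty(\kI,E)$, say by $c$. For a.e.\ $t$
the operators $(I-J_n(t))^*$ are bounded by $1+2M$ on $E^*$, and they equal
$n^{-1}J_n(t)^*A_E(t)^*$ on the dense domain of $A_E(t)^*$. Hence they tend
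strongly to zero. For $g$ as in \eqref{dual} it follows that
\[
|\langle(I-J_n(t))v_n(t),g(t)\rangle|\le c\,\|(I-J_n(t))^*g(t)\|\to0
\quad\text{for a.e. }t,
\]
with the integrable majorant $c(1+2M)\|g(t)\|$. Thus $(I-J_n)v_n\to0$ weakly in
$L^p(\kI,E)$. Under $(A_3)$ this is the claim. Under $(A_2)$ it says that
$w_n\to0$ weakly in $L^p(\kI,Y)$, and we apply $A$ as before.
\end{proof}

\section{Solutions of evolution equations}

\subsection{Forward equations}

The following statement contains \cite[Theorem 4.6]{NZ}.

\begin{theo}\label{main}
Let $\{A(t)\}_{t\in\kI}$ be a measurable family of anti-generators in a
separable Banach space $X$ which satisfies the forward Kato condition and one of
$(A_1)$--$(A_3)$. Then, for every $p\in[1,\infty)$, the forward equation
\eqref{cp} is well-posed and has a unique solution $U$. Its forward generator is
the closure of $\wK$ and has $H^{1,p}_a(\kI,Y)$ as a core. Moreover, for each
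$x\in X$,
\begin{equation}\label{limit}
U(t,s)x=\lim_{n\to\infty}U_n(t,s)x\qquad\text{uniformly in }s\le t .
\end{equation}
In particular, $U$ does not depend on $p$.
\end{theo}

\begin{proof}
\emph{Well-posedness.} For $\wK$, property (a) of Definition \ref{evop} is clear
and (b) is the product rule. Property (c) holds because $\dom(\wK)$ contains
$t\mapsto(t-a)y$ for every $y\in Y$.

\emph{Convergence.} If $u\in\dom(\wK)$, then $u=G_n(u'+A_nu)$ by Lemma
\ref{bound}. So \eqref{Gn} and \eqref{cons} give
\begin{equation}\label{green}
\|G_n\wK u-u\|_{C(\oI,X)}\le C\|(A-A_n)u\|_{L^1(\kI,X)}\to0 .
\end{equation}
By Lemma \ref{dense} the range of $\wK$ is dense in $L^1(\kI,X)$. Hence the
uniformly bounded operators $G_n:L^1(\kI,X)\to C(\oI,X)$ converge strongly, and
therefore uniformly on compact sets.

Let $y\in Y$ and $f_s=\chi_{(s,b)}A(\cdot)y$. Formula \eqref{var}, applied to
the constant function $u=y$, reads
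\[
y-U_n(t,s)y=\int_s^tU_n(t,r)A_n(r)y\,dr .
\]
The right-hand side differs from $(G_nf_s)(t)$ by at most
$C\|(A-A_n)y\|_{L^1(\kI,X)}$, which tends to zero. The set $\{f_s:s\in\oI\}$ is
compact in $L^1(\kI,X)$, being a continuous image of $\oI$. Thus $U_n(t,s)y$
converges in $X$, uniformly in $a\le s\le t\le b$. Since $\|U_n(t,s)\|\le C$ and
$Y$ is dense, the limit \eqref{limit} exists uniformly for every $x\in X$. It
inherits the bound, the strong continuity and the composition law from $U_n$. So
$U$ is a forward propagator.

\emph{$U$ is a solution.} Define $K$ by \eqref{sg}. By \eqref{inv} and dominated
convergence, $(G_nf)(t)\to(K^{-1}f)(t)$ for $f\in L^p(\kI,X)$. Hence
\eqref{green} gives $K^{-1}\wK u=u$, that is, $\wK\subseteq K$. The operator $K$
has a bounded inverse, and by Lemma \ref{dense} it maps $H^{1,p}_a(\kI,Y)$ onto
a dense set. So this space is a core for $K$, and $K$ is the closure of $\wK$.
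Properties (b) and (c) pass from $\wK$ to its closure, and (a) follows from
\eqref{inv}. Thus $K$ is a forward generator.

\emph{Uniqueness.} An anti-generator which extends $\wK$ is closed, so it
extends $K$. The two resolvent sets have a point in common, so it equals $K$.
\end{proof}

\subsection{Backward and bidirectional equations}

The reflection $t\mapsto a+b-t$ turns the backward problem \eqref{cp}, $t\le s$,
into the forward problem for the family $-A(a+b-t)$. The backward notions of
\cite{NZ}, including the \emph{backward Kato condition}, are the images of the
forward ones under this reflection, and $(A_1)$--$(A_3)$ are unaffected by it.
So Theorem \ref{main} also solves the backward problem, which is
\cite[Theorem 4.11]{NZ}.

Suppose that both problems are well-posed and uniquely solvable, and write
$U(t,s)$ for the forward solution if $s\le t$ and for the backward one if
$t\le s$. This family is the unique solution of the \emph{bidirectional}
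equation if $U(t,r)U(r,s)=U(t,s)$ for all $t,r,s$. A solution on $\bR$ is a
family whose restriction to every bounded open interval is a solution. We
recover \cite[Theorems 4.13 and 4.14]{NZ} as follows.

\begin{cor}
Let $\{A(t)\}_{t\in\kI}$ be a measurable family of group generators which
satisfies the forward and backward Kato conditions and one of $(A_1)$--$(A_3)$.
Then the bidirectional equation \eqref{cp} is well-posed for every
$p\in[1,\infty)$ and has a unique solution. The same is true on $\bR$ if the
hypotheses hold on every bounded open interval.
\end{cor}

\begin{proof}
Let $s<t$ and $u\in H^{1,1}((s,b),Y)$, and put
$\varepsilon(u)=\|u'+Au\|_{L^1((s,b),X)}$. Apply \eqref{var} with $f=u'+A_nu$
and let $n\to\infty$. Do the same for the reflected family. With a constant $C$
valid for both directions, we get
\[
\|u(t)-U(t,s)u(s)\|_X\le C\varepsilon(u),\qquad
\|u(s)-U(s,t)u(t)\|_X\le C\varepsilon(u).
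\]
Given $y\in Y$, Lemma \ref{dense} on $(s,b)$ provides $v\in H^{1,1}_s((s,b),Y)$
with $v'+Av$ arbitrarily close to $-A(\cdot)y$. Then $u=y+v$ has $u(s)=y$ and
arbitrarily small $\varepsilon(u)$. Hence $U(s,t)U(t,s)y=y$. By density
$U(s,t)U(t,s)=I$, and by reflection $U(t,s)U(s,t)=I$. Together with the forward
composition law, this gives the law for all $t,r,s$.

Finally, \eqref{series} involves only the operators $A(r)$ with $r$ between $s$
and $t$. By \eqref{limit}, solutions on different intervals agree wherever both
are defined. They therefore combine to a solution on $\bR$.
\end{proof}

\section{An example}

We show that the Kato condition alone does not imply the conclusion of Lemma
\ref{dense}. Consequently it does not imply the core property in Theorem
\ref{main}. We make no claim about unique solvability in the absence of
$(A_1)$--$(A_3)$.

Let $\kI=(0,1)$. For $k\ge1$ put
\[
h_k(t)=1-t+\dist(t,2^{1-k}\bZ)-4\cdot2^{-k},\qquad g_k=\max\{h_k,0\}.
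\]
Then $h_{k+1}-h_k\ge2^{-k}$, $g_k(1)=0$ and $|g_k(t)-(1-t)|\le4\cdot2^{-k}$. At
a non-dyadic point $t$, the derivative $h_k'(t)$ is $-2$ times the $k$-th binary
digit of $t$. Put $q_k=-h_k'/(h_{k+1}-h_k)$ at the non-dyadic points where
$h_k>0$, and $q_k=0$ elsewhere. Then $0\le q_k\le2^{k+1}$, infinitely many
$q_k(t)$ vanish for each $t$, and
\begin{equation}\label{ex}
g_k'=q_k(g_k-g_{k+1})\quad\text{a.e.}
\end{equation}

Let $Y=\ell^1$, with unit vectors $e_k$. Let $X$ be the space of pairs $(x,c)$,
where $x$ is a sequence and $c\in\bC$, with finite norm
$\sum_k2^{-k}|x_k|+|c|$. Embed $Y$ by $y\mapsto(y,\sum_ky_k)$. The image is
dense because $(e_k,1)\to(0,1)$ in $X$.

The matrix $\wA(t)e_k=q_k(t)(e_k-e_{k+1})$ splits into finite blocks. The
blockwise exponential $e^{-\sigma\wA(t)}$ is lower triangular, with non-negative
entries and column sums one. It is therefore a contraction $C_0$-semigroup on
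$Y$. Acting on $x$ and leaving $c$ fixed, it extends to a contraction
$C_0$-semigroup $e^{-\sigma A(t)}$ on $X$. Both families are measurable, since
their resolvents are computed blockwise from the $q_k$. As $A(t)$ is closed and
$\|A(t)e_k\|_X\le3$, we have $Y\subseteq\dom(A(t))$ and
$\|A(t)\|_{\kB(Y,X)}\le3$. So the forward Kato condition holds with $M=1$ and
$\beta=0$.

Now define $g(t)\in X^*$, of norm at most $4$, by
\[
\langle(x,c),g(t)\rangle=\sum_k\big(g_k(t)-(1-t)\big)x_k+(1-t)c .
\]
Its value at $e_k\in Y$ is $g_k(t)$. If $\phi\in H^{1,p}(\kI,\bC)$ and
$\phi(0)=0$, then \eqref{ex} gives
\[
\int_0^1\langle\wK(\phi e_k)(t),g(t)\rangle\,dt=\int_0^1(\phi g_k)'(t)\,dt=0 .
\]
The functions $\phi e_k$ span a dense subspace of $H^{1,p}_a(\kI,Y)$, and $\wK$
is bounded from that space to $L^p(\kI,X)$. Hence the non-zero functional given
by $g$ annihilates $\wK H^{1,p}_a(\kI,Y)$, for every $p\in[1,\infty)$.

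\end{document}
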